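\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem 4.4}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\BB}{\mathbf B}
\newcommand{\XX}{\mathbf X}
\newcommand{\YY}{\mathbf Y}
\newcommand{\bb}{\mathbf b}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Cone}{Cone}

\title{A basis for the algebra associated to an arbitrary directed graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gelfand, Retakh, Serconek and Wilson attached to a directed graph $\Gamma$ an algebra $A(\Gamma)$ which records factorizations of noncommutative polynomials. They found a basis when $\Gamma$ is layered and has a unique minimal vertex. We construct a basis for every directed graph, directed cycles included. We then express the Hilbert series of $A(\Gamma)$ through the magnitude of $\Gamma$ and compute the homology of $A(\Gamma)$.
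\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

A polynomial over a noncommutative ring can split into linear factors in many ways, and the factors in different splittings are tied together by identities. For a generic polynomial of degree $n$ these identities define the algebra $Q_n$ of Gelfand, Retakh and Wilson \cite{GRW}.

In \cite{GRSW} this construction was recast in terms of graphs. Let $F$ be a field and $\Gamma=(V,E)$ a directed graph. The algebra $A(\Gamma)$ is generated over $F$ by the edges, subject to
\begin{equation}\label{eq:rel}
(1-te_1)\cdots(1-te_k)=(1-tf_1)\cdots(1-tf_m)
\end{equation}
whenever the directed paths $(e_1,\dots,e_k)$ and $(f_1,\dots,f_m)$ begin at the same vertex and end at the same vertex. Here $t$ is a central variable. The Hasse graph of the Boolean lattice gives $Q_n$. The directed cycle with $n$ edges gives the universal algebra for a factorization $\tau^n=(\tau-e_1)\cdots(\tau-e_n)$.

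The main result of \cite{GRSW}, Theorem 4.3 there, is a basis of $A(\Gamma)$ for layered graphs with a unique minimal vertex. That basis underlies the computation of the Hilbert series in \cite{RSW} and Shelton's computation of the cohomology of an associated graded algebra of $A(\Gamma)$ in \cite{Sh}. Retakh and Wilson \cite{RW} extended it to generalized layered graphs with a unique minimal vertex. In such a graph an edge may descend several levels, and it carries a polynomial of the corresponding degree. In all of these papers there are no directed cycles, and the two sides of each relation are polynomials of the same degree.

In this paper we remove all hypotheses on the graph. The graph may be infinite, it may have directed cycles, any number of sinks, and paths of different lengths between the same two vertices. Its edges may carry polynomials of arbitrary prescribed degrees. The basis of \cite{GRSW} does not survive in this generality, even for acyclic graphs with a unique sink (Corollary \ref{cor:old}), so we construct a different one.

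Let us describe it. We may assume that $\Gamma$ is connected as an undirected graph. Let $d(v,u)\le\infty$ be the length of a shortest directed path from $v$ to $u$. If an edge $e$ crossed backwards contributes the factor $(1-te)^{-1}$, then every walk in $\Gamma$ defines a power series. Choose a walk from $v$ to $u$, directed if possible, and let $p_m(v,u)\in A(\Gamma)$ be the coefficient of $t^m$ in its series. Let $G$ be the group of closed walks at a vertex, in which directed paths with the same endpoints are identified. This group is trivial if some vertex can be reached from all the others, for instance if $\Gamma$ is strongly connected. When $G$ is trivial, our basis consists of the products
\begin{equation}\label{eq:simple}
p_{m_1}(v_0,v_1)\,p_{m_2}(v_1,v_2)\cdots p_{m_k}(v_{k-1},v_k),
\end{equation}
where $v_0=v$ is any fixed vertex, $k\ge0$, and
\[
1\le m_1\le d(v_0,v_1),\qquad 1\le m_i<d(v_{i-1},v_i)\quad(2\le i\le k).
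\]
In general there are also factors of a second kind, indexed by a basis of $\bigoplus_{k\ge1}I^k/I^{k+1}$, where $I$ is the augmentation ideal of $FG$. This leads to a set of words $\BB_v$ and products $p(\bb)$, given in Definition \ref{def:words}.

\begin{mainthm}
Let $\Gamma$ be any connected directed graph and $v$ any vertex of $\Gamma$. Then the elements $p(\bb)$, $\bb\in\BB_v$, form a basis of $A(\Gamma)$.
\end{mainthm}

For finite $\Gamma$ it follows that the Hilbert series of $A(\Gamma)$ is
\[
\frac{1-z}{h_G(z)^{-1}-zM_\Gamma(z)},\qquad h_G(z)=\sum_{k\ge0}\dim(I^k/I^{k+1})z^k,
\]
where $M_\Gamma$ is Leinster's magnitude \cite{L}. Thus the factors of the second kind cannot be avoided. For finite graphs with relations \eqref{eq:rel} and $I=I^2$ we also obtain a basis of monomials in the edges. Finally, we compute $\Tor^{A(\Gamma)}(F,F)$ for every connected graph. In particular, the algebra of a strongly connected graph is Koszul if and only if the magnitude homology of the graph, in the sense of Hepworth and Willerton \cite{HW}, is diagonal over $F$. This should be compared with the theorem of Ivanov and Mukoseev \cite{IM} that diagonality is equivalent to the Koszul property of a different algebra, a finite-dimensional quotient of the path algebra.

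From \cite{GRSW} we borrow the idea of proving independence by constructing a module. The filtration by levels used there is not available. Instead we build the module one degree at a time from a free representation of the groupoid of walks.

\section{The directed graph $\Gamma=(V,E)$}

Let $\Gamma=(V,E)$ be a nonempty directed graph. It may be infinite and may have loops and multiple edges. Each edge $e$ has a \emph{length} $l(e)$, an arbitrary positive integer. The relations \eqref{eq:rel} correspond to $l(e)=1$ for all $e$.

A \emph{path} is always a directed path, and its length is the sum of the lengths of its edges. We admit the empty path at each vertex. Let $d(v,u)$ be the least length of a path from $v$ to $u$, with $d(v,u)=\infty$ if there is no such path. Then $d(v,u)=0$ only for $v=u$, and
\[
d(v,w)\le d(v,u)+d(u,w).
\]

A \emph{walk} may cross edges in either direction; we write $e^{-1}$ for $e$ crossed backwards. We assume that $\Gamma$ is \emph{connected}, that is, any two vertices are joined by a walk. We fix an arbitrary vertex $*$.

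Let $\Pi$ be the quotient of the free groupoid on $\Gamma$ by the relations $\pi_1=\pi_2$, for all pairs of paths with the same initial vertex and the same terminal vertex. Write $\Pi(v,u)$ for the set of classes of walks from $v$ to $u$. The product $\Pi(v,u)\times\Pi(u,w)\to\Pi(v,w)$ is concatenation. (This is the fundamental groupoid of the nerve of $\Gamma$; compare \cite{DIMZ}.) Put $G_v=\Pi(v,v)$ and $G=G_*$.

For all $v,u$ choose $\gamma_{vu}\in\Pi(v,u)$. If $d(v,u)<\infty$ we take the class of the paths from $v$ to $u$, and otherwise the choice is arbitrary. Thus $\gamma_{vv}=1_v$, and
\begin{equation}\label{eq:gamma}
\gamma_{vu}\gamma_{uw}=\gamma_{vw}\qquad\text{if } d(v,u)<\infty,\ d(u,w)<\infty .
\end{equation}

Suppose that some vertex $w$ can be reached by a path from every vertex. Then an edge from $v$ to $u$ has class $\gamma_{vw}\gamma_{uw}^{-1}$, and hence so does every walk from $v$ to $u$. In this case $G$ is trivial. On the other hand, for the Hasse graph of a finite connected poset, $G$ is the fundamental group of the order complex. So every finitely presented group occurs.

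\section{The filtered algebra $FG$}

Let $I_v$ be the augmentation ideal of the group algebra $FG_v$, and let $I=I_*$. We put $I^k=FG$ for $k\le0$ and $\gr FG=\bigoplus_{k\ge0}I^k/I^{k+1}$.

For each $k\ge1$ choose elements of $I^k$ whose images form a basis of $I^k/I^{k+1}$. For such an element $r$ write $|r|=k$, and let $R$ be the set of all the chosen elements. We also put $|1|=0$, so that $R\cup\{1\}$ gives a homogeneous basis of $\gr FG$. The set $R$ is empty exactly when $I=I^2$, that is, when $H_1(G,F)=0$.

For $r\in FG$ and $v\in V$ put
\[
r^v=\gamma_{v*}\,r\,\gamma_{v*}^{-1}\in FG_v .
\]
The elements $r^v$ with $r\in R$, $|r|=k$, give a basis of $I_v^k/I_v^{k+1}$.

\section{The algebra $A(\Gamma)$}

Following \cite{RW}, take generators $a_j(e)$ of degree $j$, for $e\in E$ and $1\le j\le l(e)$. Put
\[
P_e(t)=1+\sum_{j=1}^{l(e)}(-1)^ja_j(e)t^j,
\]
and $P_\pi(t)=P_{e_1}(t)\cdots P_{e_k}(t)$ for a path $\pi=(e_1,\dots,e_k)$. If $l(e)=1$ we write $e$ for $a_1(e)$.

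\begin{definition}
The graded algebra $A=A(\Gamma)=\bigoplus_{n\ge0}A_n$ is generated by the $a_j(e)$, subject to the equality of the coefficients of $P_{\pi_1}(t)$ and $P_{\pi_2}(t)$ for all paths $\pi_1,\pi_2$ with the same initial vertex and the same terminal vertex.
\end{definition}

Admitting empty paths does not change $A$: for a closed path $\pi$, the relation $P_\pi(t)^2=P_\pi(t)$ already forces $P_\pi(t)=1$. Nor is connectedness a restriction. The algebra of a disconnected graph is the free product of the algebras of its components, so $1$ and the alternating products of their basis elements of positive degree form a basis.

Let $\hat A=\prod_nA_n$, $\hat A_{\ge j}=\prod_{n\ge j}A_n$ and $A_{\le n}=A_0\oplus\dots\oplus A_n$. For $a\in\hat A$ let $a_{\le n}$ be its projection to $A_{\le n}$. Put $A^{[n]}=\hat A/\hat A_{\ge n+1}$.

The coefficient of $t^j$ in $P_\pi(t)$ has degree $j$, so nothing is lost by setting $t=1$. The elements $P_e=P_e(1)$ lie in the group $1+\hat A_{\ge1}$ and satisfy the defining relations of $\Pi$. Hence we obtain elements $P_\gamma\in1+\hat A_{\ge1}$, for $\gamma\in\Pi$, with $P_{\gamma\gamma'}=P_\gamma P_{\gamma'}$. Define $P_\rho$ for $\rho$ in the vector space $F\Pi(v,u)$ by linearity, and let $p_m(\rho)$ be its component of degree $m$. Write
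\[
P_{vu}=P_{\gamma_{vu}},\qquad p_m(v,u)=p_m(\gamma_{vu}).
\]
Each $G_v$ acts on $\hat A$ through left multiplication by the elements $P_g$.

\begin{lemma}\label{lem:basic}
\textup{(a)} $p_m(v,u)=0$ for $m>d(v,u)$.

\textup{(b)} If $\rho\in I_v^k$, then $P_\rho\in\hat A_{\ge k}$. For $r\in R\cup\{1\}$, the element $\bar r=p_{|r|}(r^v)$ does not depend on $v$.

\textup{(c)} If $I=I^2$, then $P_\gamma=P_{vu}$ for all $\gamma\in\Pi(v,u)$.
\end{lemma}

\begin{proof}
For (a), compute $P_{vu}$ along a shortest path. Part (b) holds because every $P_\gamma$ lies in $1+\hat A_{\ge1}$. If $I=I^2$, then (b) gives $P_g-1\in\bigcap_k\hat A_{\ge k}=0$ for $g\in G_v$, which proves (c).
\end{proof}

We now introduce the words that index the basis. There are two kinds of \emph{letters}:
\[
\begin{array}{lll}
(v,u;m), & v,u\in V,\quad 1\le m\le d(v,u), & \text{with value } p_m(v,u);\\[2pt]
{[v,r;m]}, & v\in V,\quad r\in R,\quad m\ge|r|, & \text{with value } p_m(r^v).
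\end{array}
\]
The integer $m$ is the \emph{degree} of the letter. A letter is \emph{full} if it is of the first kind and $m=d(v,u)$. For a word $\bb$ in these letters, let $|\bb|$ be the sum of the degrees of its letters and let $p(\bb)\in A_{|\bb|}$ be the product of their values. The empty word $\emptyset$ has $p(\emptyset)=1$. If $\xx$ is a nonempty word whose first letter is not full, let $\xx^+$ be the word obtained by raising the degree of the first letter by one.

\begin{definition}\label{def:words}
The sets of words $\BB_v$, $\XX_v$ $(v\in V)$ and $\YY$ are defined by induction on the number of letters.
\begin{itemize}
\item $\BB_v$ consists of $\emptyset$, the words $(v,u;m)\,\xx$ with $\xx\in\XX_u$, and the words $[v,r;m]\,\yy$ with $\yy\in\YY$.
\item $\XX_v$ consists of the words of $\BB_v$ that do not begin with a full letter.
\item $\YY$ consists of $\emptyset$, the one-letter words $(*,u;1)$ with $u\ne*$, and the words $\xx^+$ with $\emptyset\ne\xx\in\XX_v$, $v\in V$.
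\end{itemize}
\end{definition}

If $I=I^2$, there are no letters of the second kind, and the elements $p(\bb)$, $\bb\in\BB_v$, are the products \eqref{eq:simple}.

\section{Basis Theorem}

All bases below are understood as indexed families. We will prove the following two assertions together, by induction on $k$.
\begin{itemize}
\item[$(\mathrm B_k)$] For each $v$, the elements $p(\bb)$ with $\bb\in\BB_v$, $|\bb|=k$, form a basis of $A_k$.
\item[$(\mathrm Y_k)$] The elements $\bar r\,p(\yy)$ with $r\in R\cup\{1\}$, $\yy\in\YY$, $|r|+|\yy|=k$, form a basis of $A_k$.
\end{itemize}
In the next three lemmas we fix $n\ge0$ and assume $(\mathrm B_k)$ for all $k\le n$.

\begin{lemma}\label{lem:filt}
For each $v\in V$ and $k\le n$, the elements
\[
P_{vu}\,p(\xx),\qquad u\in V,\quad \xx\in\XX_u,\quad d(v,u)+|\xx|\le k,
\]
form a basis of $A_{\le k}$.
\end{lemma}

\begin{proof}
Put $j=d(v,u)+|\xx|$. Then $P_{vu}p(\xx)\in A_{\le j}$. Its component of degree $j$ is $p(\bb)$, where $\bb=\xx$ if $u=v$, and $\bb=(v,u;d(v,u))\,\xx$ otherwise. Each word of $\BB_v$ of degree at most $k$ arises exactly once in this way. Now apply $(\mathrm B_j)$ for $j\le k$.
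\end{proof}

Let $\Phi_k(v)$ be the vector space with a basis of symbols
\[
\gamma\otimes\xx,\qquad u\in V,\quad\gamma\in\Pi(v,u),\quad\xx\in\XX_u,\quad|\xx|\le k .
\]
Left multiplication by an element of $\Pi(w,v)$ is a bijection $\Phi_k(v)\to\Phi_k(w)$. The space $\Phi_k(v)$ is a free $FG_v$-module on the symbols $\gamma_{vu}\otimes\xx$. Define
\[
\theta:\Phi_n(v)\to\hat A,\qquad\theta(\gamma\otimes\xx)=P_\gamma\,p(\xx),
\]
so that $\theta(\rho\phi)=P_\rho\theta(\phi)$. Put $K(v)=\theta^{-1}(\hat A_{\ge n+1})\subseteq\Phi_n(v)$.

By Lemma \ref{lem:filt} there is a linear map $s_v:A_{\le n}\to\Phi_n(v)$ with
\[
s_v(P_{vu}\,p(\xx))=\gamma_{vu}\otimes\xx\qquad(\xx\in\XX_u,\ d(v,u)+|\xx|\le n).
\]
It maps $A_{\le k}$ into $\Phi_k(v)$ for $k\le n$, and $\theta s_v(a)=a$. Consequently
\begin{equation}\label{eq:split}
\Phi_n(v)=s_v(A_{\le n})\oplus K(v).
\end{equation}
If $e$ is an edge from $v$ to $u$, then
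\begin{equation}\label{eq:edge}
e\,s_u(a)=s_v(P_ea)\qquad\text{for } a\in A_{\le n-l(e)}.
\end{equation}
Indeed, by Lemma \ref{lem:filt} we may take $a=P_{uw}p(\xx)$ with $\xx\in\XX_w$ and $d(u,w)+|\xx|\le n-l(e)$. Then $d(v,w)+|\xx|\le n$, and by \eqref{eq:gamma} both sides equal $\gamma_{vw}\otimes\xx$.

The following lemma is the main step. It determines $A$ in degree $n+1$ from what is known in lower degrees.

\begin{lemma}\label{lem:key}
For each $v$, the map $\theta$ induces an isomorphism
\[
\bar\theta:\Phi_n(v)/I_vK(v)\longrightarrow A^{[n+1]}.
\]
In particular, $K(v)/I_vK(v)\cong A_{n+1}$, and the elements $P_{vu}p(\xx)$ with $u\in V$, $\xx\in\XX_u$, $|\xx|\le n$, give a basis of $A^{[n+1]}/I_vA^{[n+1]}$.
\end{lemma}

\begin{proof}
The map $\bar\theta$ is defined because $\theta(I_vK(v))\subseteq\hat A_{\ge n+2}$. Its image contains $A_{\le n}$. Let $e$ be an edge from $w$ to $u$, let $1\le j\le l(e)$, and let $a\in A_{n+1-j}$. Then $\bar\theta$ sends the class of
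\[
\gamma_{vw}\bigl(e\,s_u(a)-s_w((P_ea)_{\le n})\bigr)
\]
to $(-1)^ja_j(e)a$. These elements span $A_{n+1}$, so $\bar\theta$ is surjective.

To prove injectivity we construct an $A$-module. Multiplication by $\gamma\in\Pi(v,u)$ carries $K(u)$ onto $K(v)$ and $I_uK(u)$ onto $I_vK(v)$. The induced isomorphism
\[
K(u)/I_uK(u)\to K(v)/I_vK(v)
\]
does not depend on $\gamma$, because $\gamma'-\gamma=(\gamma'\gamma^{-1}-1)\gamma$. We use these isomorphisms to identify all the spaces $K(v)/I_vK(v)$ with one space $N$. Let
\[
W=A_0\oplus\dots\oplus A_n\oplus N,
\]
graded so that $N$ has degree $n+1$. By \eqref{eq:split}, the formula $\iota_v(a+\nu)=s_v(a)+\nu$, for $a\in A_{\le n}$ and $\nu\in N$, defines an isomorphism $\iota_v:W\to\Phi_n(v)/I_vK(v)$. For $\gamma\in\Pi(v,u)$ define an operator on $W$ by
\[
T_\gamma=\iota_v^{-1}\circ\gamma\circ\iota_u .
\]
Then $T_{\gamma\gamma'}=T_\gamma T_{\gamma'}$, and $T_\gamma$ is the identity on $N$. For $a\in A_{\le n}$ we have $\gamma s_u(a)-s_v((P_\gamma a)_{\le n})\in K(v)$, and so
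\begin{equation}\label{eq:T}
T_\gamma a\equiv(P_\gamma a)_{\le n}\pmod N .
\end{equation}
Hence $T_\gamma=1+\sum_{j\ge1}T_{\gamma,j}$, where $T_{\gamma,j}$ is homogeneous of degree $j$.

We claim that $T_{e,j}=0$ for every edge $e$ and every $j>l(e)$. Let $a\in A_k$ with $k\le n$. If $k+l(e)\le n$, then \eqref{eq:edge} gives $T_ea=P_ea$, which has no component of degree greater than $k+l(e)$. If $k+l(e)\ge n+1$, then $W$ itself is zero in degrees greater than $k+l(e)$. This proves the claim.

Let $a_j(e)$ act on $W$ as $(-1)^jT_{e,j}$. By the claim, the coefficient of $t^j$ in $P_\pi(t)$ acts as $T_{\pi,j}$ for every path $\pi$ and every $j\geq 1$. This operator depends only on the endpoints of $\pi$. Thus $W$ is a graded $A$-module. The action factors through $A^{[n+1]}$, and $P_\gamma$ acts as $T_\gamma$ for all $\gamma\in\Pi$. By \eqref{eq:T}, the module $W/N$ is $A^{[n]}$. Since $W$ is graded, it follows that $a\cdot1=a$ for $a\in A_{\le n}$.

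Now let $\gamma\otimes\xx$ be a basis symbol of $\Phi_n(v)$, with $\gamma\in\Pi(v,u)$. In $\Phi_n(v)/I_vK(v)$ we have
\[
\iota_v\bigl(\theta(\gamma\otimes\xx)\cdot1\bigr)=\iota_v\bigl(T_\gamma\,p(\xx)\bigr)=\gamma\,s_u(p(\xx))=\gamma\otimes\xx .
\]
So $a\mapsto\iota_v(a\cdot1)$ is a left inverse of $\bar\theta$, and $\bar\theta$ is an isomorphism of $FG_v$-modules. The preimage of $A_{n+1}$ is $K(v)/I_vK(v)$. Also $A^{[n+1]}/I_vA^{[n+1]}\cong\Phi_n(v)/I_v\Phi_n(v)$, and the symbols $\gamma_{vu}\otimes\xx$ give a basis of the latter space.
\end{proof}

\begin{lemma}\label{lem:psi}
The $FG$-module $\Phi_n(*)$ has a free basis $\psi_\yy$, indexed by the words $\yy\in\YY$ with $|\yy|\le n+1$, such that
\[
\theta(\psi_\yy)\equiv p(\yy)\pmod{\hat A_{\ge|\yy|+1}} .
\]
\end{lemma}

\begin{proof}
Put $\psi_\emptyset=1_*\otimes\emptyset$, and $\psi_{(*,u;1)}=\gamma_{*u}\otimes\emptyset-1_*\otimes\emptyset$ for $u\ne*$. These elements satisfy the congruence and form a free basis of $\Phi_0(*)$.

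Let $\xx\in\XX_v$ have degree $k$, where $1\le k\le n$. Separating the first letter, write $p(\xx)=p_m(\rho)a$. Here $m\ge1$, $a\in A_{k-m}$, and $\rho\in F\Pi(v,u)$ is either $\gamma_{vu}$ or $r^v$ (in which case $u=v$). Then $p(\xx^+)=p_{m+1}(\rho)a$. Put
\[
\psi_{\xx^+}=\gamma_{*v}\bigl(\rho\,s_u(a)-s_v((P_\rho a)_{\le k})\bigr).
\]
We have $\theta(\psi_{\xx^+})=P_{*v}\sum_{j>m}p_j(\rho)a$, which gives the required congruence. Both $a$ and $(P_\rho a)_{\le k}-p(\xx)$ lie in $A_{\le k-1}$, and $s_v(p(\xx))=1_v\otimes\xx$. Therefore
\[
\psi_{\xx^+}\equiv-\gamma_{*v}\otimes\xx\pmod{\Phi_{k-1}(*)} .
\]
So the elements $\psi_{\xx^+}$ with $|\xx|=k$ give a free basis of $\Phi_k(*)/\Phi_{k-1}(*)$. The lemma follows.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be any connected directed graph, with arbitrary edge lengths. Then $(\mathrm B_k)$ and $(\mathrm Y_k)$ hold for all $k$. In particular, for each vertex $v$ the elements $p(\bb)$, $\bb\in\BB_v$, form a basis of $A(\Gamma)$.
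\end{theorem}

\begin{proof}
For $k=0$ both assertions say that $A_0=F$. Assume them for all $k\le n$.

We first prove $(\mathrm Y_{n+1})$. Using Lemma \ref{lem:psi}, filter $\Phi_n(*)$ by the subspaces
\[
\Phi^j=\bigoplus_{|\yy|\le n+1}I^{\,j-|\yy|}\psi_\yy,\qquad j\ge0 .
\]
Then $\Phi^0=\Phi_n(*)$ and $\theta(\Phi^j)\subseteq\hat A_{\ge j}$. For $j\le n+1$, the elements $r\psi_\yy$ with $r\in R\cup\{1\}$ and $|r|+|\yy|=j$ give a basis of $\Phi^j/\Phi^{j+1}$. The induced map $\Phi^j/\Phi^{j+1}\to A_j$ sends $r\psi_\yy$ to $\bar r\,p(\yy)$. For $j\le n$ this map is bijective by $(\mathrm Y_j)$. Hence $K(*)=\Phi^{n+1}$. Since every word in the sum has $|\yy|\le n+1$, we get $IK(*)=\Phi^{n+2}$. By Lemma \ref{lem:key}, the map $\Phi^{n+1}/\Phi^{n+2}\to A_{n+1}$ is bijective. This is $(\mathrm Y_{n+1})$.

Now fix $v$. By $(\mathrm Y_k)$ for $k\le n+1$ and Lemma \ref{lem:basic}(b), the elements $P_{r^v}p(\yy)$ with $r\in R\cup\{1\}$ and $|r|+|\yy|\le n+1$ form a basis of $A^{[n+1]}$. In particular, the $p(\yy)$ generate $A^{[n+1]}$ as an $FG_v$-module. As $I_v^{\,n+2-|\yy|}$ annihilates $p(\yy)$ in $A^{[n+1]}$, the elements
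\begin{equation}\label{eq:first}
P_{r^v}\,p(\yy),\qquad r\in R,\quad\yy\in\YY,\quad|r|+|\yy|\le n+1,
\end{equation}
form a basis of $I_vA^{[n+1]}$. By Lemma \ref{lem:key}, we obtain a basis of $A^{[n+1]}$ by adding to them the elements
\begin{equation}\label{eq:second}
P_{vu}\,p(\xx),\qquad u\in V,\quad\xx\in\XX_u,\quad|\xx|\le n .
\end{equation}

As a vector space, $A^{[n+1]}=A_{\le n}\oplus A_{n+1}$. By Lemma \ref{lem:filt}, the elements \eqref{eq:second} with $d(v,u)+|\xx|\le n$ form a basis of the first summand. So the components of degree $n+1$ of all the remaining elements form a basis of $A_{n+1}$. These components are
\begin{align*}
p_m(r^v)\,p(\yy),&\qquad m=n+1-|\yy|,\quad m\ge|r|,\\
p_m(v,u)\,p(\xx),&\qquad m=n+1-|\xx|,\quad 1\le m\le d(v,u).
\end{align*}
They are exactly the $p(\bb)$ with $\bb\in\BB_v$ and $|\bb|=n+1$. This proves $(\mathrm B_{n+1})$.
\end{proof}

Lemmas \ref{lem:filt} and \ref{lem:key} now hold for every $n$. We also have:

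\begin{corollary}
Suppose that $H_1(G,F)=0$; for example, suppose that some vertex can be reached from every vertex. Then, for each fixed $v_0$, the products \eqref{eq:simple} form a basis of $A(\Gamma)$.
\end{corollary}

\section{Hilbert series and other bases}

In this section $\Gamma$ is finite. Let $Z$ be the matrix $(z^{d(v,u)})_{v,u\in V}$, where $z^\infty=0$. At $z=0$ it is the identity matrix, so it is invertible over $\mathbb Z[[z]]$. The \emph{magnitude} of $\Gamma$ is
\[
M_\Gamma(z)=\mathbf 1^TZ^{-1}\mathbf 1,
\]
where $\mathbf 1$ is the column of ones (see \cite{L,As}). Put $H(A,z)=\sum_n(\dim A_n)z^n$ and $h_G(z)=\sum_k\dim(I^k/I^{k+1})z^k$. The latter dimensions are finite because $G$ is finitely generated.

\begin{theorem}\label{thm:hilb}
For every finite connected directed graph,
\[
H(A(\Gamma),z)=\frac{1-z}{h_G(z)^{-1}-zM_\Gamma(z)} .
\]
\end{theorem}

\begin{proof}
Write $H=H(A,z)$, and let $X_v$ and $Y$ be the generating functions of $\XX_v$ and $\YY$ by degree. Lemma \ref{lem:filt} gives $H=\sum_uz^{d(v,u)}X_u$ for each $v$. Hence $\sum_uX_u=M_\Gamma H$. By the definition of $\YY$,
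\[
Y=1+(|V|-1)z+z\sum_u(X_u-1)=1-z+zM_\Gamma H .
\]
The assertions $(\mathrm Y_k)$ give $H=h_GY$. Solving for $H$ gives the result.
\end{proof}

For a layered or generalized layered graph with a unique minimal vertex, $h_G=1$ and $M_\Gamma$ is the M\"obius polynomial. We then recover the formulas of \cite{RSW} and \cite{RW}.

\begin{example}
For the directed cycle with $n$ edges of length one, $G$ is trivial and every row of $Z$ has sum $1+z+\dots+z^{n-1}$. So the universal algebra for $\tau^n=(\tau-e_1)\cdots(\tau-e_n)$ has Hilbert series
\[
\frac{1-z^n}{1+z+\dots+z^{n-1}-nz}.
\]
\end{example}

We next determine how far the basis of \cite{GRSW} extends. Suppose that $|v|=d(v,*)$ is finite for all $v$, and put $e(v,m)=p_m(v,*)$. Call a sequence $((b_1,m_1),\dots,(b_s,m_s))$, $s\ge0$, \emph{admissible} if $1\le m_i\le|b_i|$ for all $i$ and $m_i\ne d(b_i,b_{i+1})$ for $i<s$.

\begin{corollary}\label{cor:old}
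The products $e(b_1,m_1)\cdots e(b_s,m_s)$ indexed by admissible sequences span $A$. They form a basis if and only if $d(v,u)\le|v|$ whenever $d(v,u)$ is finite.
\end{corollary}

\begin{proof}
We have $P_{v*}=P_{vu}P_{u*}$ for all $v,u$, so the $e(v,m)$ with $m\geq1$ generate $A$. Let $k=d(v,u)$ be finite and positive, and let $j\ge1$. Comparing components of degrees $k$ and $k+j$ gives the following form of \cite[(2.1)]{GRSW}:
\begin{equation}\label{eq:rewrite}
e(v,k)e(u,j)=e(v,k+j)+\sum_{i=0}^{k-1}p_i(v,u)\bigl(e(u,k-i)e(u,j)-e(u,k+j-i)\bigr).
\end{equation}
To a product $e(b_1,m_1)\cdots e(b_s,m_s)$ with all $m_i\ge1$ assign the key $(\epsilon_s,m_s,\dots,\epsilon_1,m_1)$. Here $\epsilon_i=1$ if $i=s$ or $m_i>d(b_i,b_{i+1})$, and $\epsilon_i=0$ otherwise.

Apply \eqref{eq:rewrite} to two adjacent factors, and expand each $p_i(v,u)$ in the generators. Every resulting product has a lexicographically larger key. Indeed, in the terms ending in $e(v,k+j)$ or $e(u,k+j-i)$, the factor $e(u,j)$ is replaced by one of larger degree. Its $\epsilon$ does not decrease, since $j>d(u,w)$ implies $k+j>d(v,w)$. In the other terms $e(u,j)$ remains, and the $\epsilon$ of its left neighbor changes from $0$ to $1$. There are finitely many keys in each degree, and $e(v,m)=0$ for $m>|v|$. So the admissible products span $A$.

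It remains to count them. Let $S_v$ be the generating function of the admissible sequences with $b_1=v$, and let $S=1+\sum_vS_v$. Let $Z'$ be obtained from $Z$ by replacing the entries with $d(v,u)>|v|$ by zero. Placing a pair $(v,m)$ in front of an admissible sequence gives
\[
\sum_uZ'_{vu}S_u=(z+\dots+z^{|v|})S=\frac{z}{1-z}\,(1-Z'_{v*})S .
\]
Put $M'=\mathbf 1^T(Z')^{-1}\mathbf 1$. Then $S-1=\frac z{1-z}(M'-1)S$, so $S=(1-z)/(1-zM')$. Since $G$ is trivial, Theorem \ref{thm:hilb} shows that the admissible products form a basis exactly when $M'=M_\Gamma$. Now
\[
M'-M_\Gamma=\mathbf 1^T(Z')^{-1}(Z-Z')Z^{-1}\mathbf 1,
\]
and each entry of $Z-Z'$ is zero or a power of $z$. If $Z\ne Z'$, the least such power occurs in $M'-M_\Gamma$ with a positive coefficient. So $M'=M_\Gamma$ if and only if $Z=Z'$.
\end{proof}

The condition holds for layered and generalized layered graphs with unique minimal vertex $*$. For finite graphs we thus recover \cite[Theorem 4.3]{GRSW} and \cite[Theorem 3.2(a)]{RW}. It fails for the graph with edges $a\to b\to c$ and an edge from each of $a,b,c$ to $*$, all of length one. In that graph $e(a,1)e(c,1)^2=e(c,1)^3$.

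Our basis also has a monomial form, analogous to \cite[Corollary 4.5]{GRSW}. Assume that all edges have length one and that $I=I^2$. For each vertex $v$ make the following choices. Put $w_0=v$, $U_{-1}=\emptyset$, and let $U_0$ be the set of vertices that can be reached from $v$. Suppose $U_{i-1}\ne V$, where $i\geq1$. No edge leaves $U_{i-1}$, so there is an edge $f_i$ from a vertex $w_i\notin U_{i-1}$ into $U_{i-1}$. Let $U_i$ consist of $U_{i-1}$ and the vertices that can be reached from $w_i$.

For $u\in U_i\setminus U_{i-1}$ choose a shortest path $(e_1,\dots,e_k)$ from $w_i$ to $u$. All its vertices lie in $U_i\setminus U_{i-1}$. For $1\le m\le d(v,u)$, let $\mu_m(v,u)$ be the product of the last $m$ terms of the sequence
\[
\dots,f_i,f_i,f_i,e_1,\dots,e_k .
\]
(If $i=0$, then $m\le k$ and no $f_0$ is needed.) Define $\mu(\bb)$ in the same way as $p(\bb)$, with $\mu_m$ in place of $p_m$.

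\begin{corollary}
If all edges have length one and $I=I^2$, then for each $v$ the monomials $\mu(\bb)$, $\bb\in\BB_v$, form a basis of $A$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main} it suffices to show that the monomials of degree $n$ span $A_n$. We use induction on $n$, for all $v$ at once. Let $n\geq1$ and fix $v$. For $u\in U_i\setminus U_{i-1}$ define the weight
\[
c(u,m)=(i,\ d(w_i,u)-m),
\]
and order weights lexicographically. Let $J_{<c}$ be the right ideal generated by the $p_m(v,u)$ with $m\ge1$ and $c(u,m)<c$. For an edge $e$ from $u$ to $u'$ and $m\ge0$, Lemma \ref{lem:basic}(c) gives
\begin{equation}\label{eq:step}
p_m(v,u)\,e=p_{m+1}(v,u)-p_{m+1}(v,u').
\end{equation}
Here $c(u,m+1)<c(u,m)$ and $c(u',m+1)\le c(u,m)$. The second inequality is an equality for the edges of the chosen shortest paths.

Taking $e=f_i$ in \eqref{eq:step}, we see that $p_m(v,w_i)\equiv f_i^m$ modulo the right ideal generated by the $p_j(v,u')$ with $j\ge1$ and $u'\in U_{i-1}$. Applying \eqref{eq:step} along the chosen path to $u$ then gives
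\begin{equation}\label{eq:lead}
p_m(v,u)\equiv\pm\mu_m(v,u)\pmod{J_{<c(u,m)}},\qquad1\le m\le d(v,u).
\end{equation}

By \eqref{eq:step} with $m=0$, the spaces $p_m(v,u)A_{n-m}$ with $1\le m\le n$ span $A_n$. We show that each of them lies in the span of our monomials. We use induction on $c(u,m)$ and, for a fixed weight, descending induction on $m$. We may assume $m\le d(v,u)$. By the induction on $n$, the space $A_{n-m}$ is spanned by monomials $\mu(\bb)$ with $\bb\in\BB_u$. If $\bb\in\XX_u$, then \eqref{eq:lead} shows that $p_m(v,u)\mu(\bb)$ equals $\pm\mu((v,u;m)\,\bb)$ up to terms of smaller weight. Otherwise $\bb$ begins with a full letter, so $\mu(\bb)$ begins with an edge leaving $u$. Then \eqref{eq:step} expresses $p_m(v,u)\mu(\bb)$ through terms with larger $m$ and no larger weight.
\end{proof}

\section{The homology of $A(\Gamma)$}

We return to an arbitrary connected graph. Let $C_k$ be the vector space whose basis is the set of sequences of vertices $\sigma=(v_0,\dots,v_k)$, repetitions allowed, for which
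\[
\ell(\sigma)=d(v_0,v_1)+\dots+d(v_{k-1},v_k)
\]
is finite. Let $\partial_i$ omit $v_i$. With the differential $\sum_i(-1)^i\partial_i$, this is the unnormalized form of the reachability complex of \cite{HR}. The sequences with $\ell(\sigma)\le n$ span a subcomplex $C^{\le n}$. Its homology is the blurred magnitude homology of \cite{O}, and
\[
MH_{k,n}=H_k(C^{\le n}/C^{\le n-1})
\]
is the magnitude homology of \cite{HW} with coefficients in $F$. Passing to normalized chains shows that $H_k(C^{\le n})$ and $MH_{k,n}$ vanish for $k>n$. The graph is \emph{diagonal} over $F$ if $MH_{k,n}=0$ for all $k\ne n$.

Let $L$ be a left $FG$-module with a filtration $L=L^0\supseteq L^1\supseteq\cdots$ such that $IL^j\subseteq L^{j+1}$. Let $D(L)$ be the bar complex computing $H_*(G,L)$, with $D_k(L)=(FG)^{\otimes k}\otimes L$. It is filtered by the subcomplexes $D^j(L)$ spanned by the spaces $I^{j_1}\otimes\dots\otimes I^{j_k}\otimes L^{j_0}$ with $j_0+\dots+j_k\ge j$. Put $D^{[n]}(L)=D(L)/D^{n+1}(L)$. We use this for $L=F$ with $L^1=0$, and for $L=\hat A$ with $L^j=\hat A_{\ge j}$.

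Put $g_{vu}=\gamma_{*v}\gamma_{vu}\gamma_{*u}^{-1}\in G$. By \eqref{eq:gamma}, the formula
\[
f(v_0,\dots,v_k)=g_{v_0v_1}\otimes\dots\otimes g_{v_{k-1}v_k}
\]
defines a chain map $C\to D(F)$. It induces maps $f_n:C^{\le n-1}\to D^{[n]}(F)$ for $n\ge0$.

\begin{theorem}\label{thm:tor}
For every connected directed graph and all $k,n\ge0$,
\[
\Tor_k^{A(\Gamma)}(F,F)_n\cong H_k(\Cone f_n).
\]
\end{theorem}

\begin{proof}
We construct a free resolution of the right $A$-module $F$. (For ranked posets with a least element, Shelton \cite{Sh} built a resolution from chains of bounded length over the associated graded algebra.) Define a complex $\mathcal C(n)$ by
\[
\mathcal C(n)_k=\bigoplus_{\sigma=(v_0,\dots,v_k)}\sigma\otimes A_{\le n-\ell(\sigma)},
\]
\[
\partial(\sigma\otimes a)=\sum_{i<k}(-1)^i\partial_i\sigma\otimes a+(-1)^k\partial_k\sigma\otimes P_{v_{k-1}v_k}a\qquad(k\geq1).
\]
By Lemma \ref{lem:filt} it has a basis consisting of the elements
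\[
(v_0,\dots,v_k)\otimes P_{v_ku}\,p(\xx),\qquad u\in V,\quad\xx\in\XX_u,\quad\ell(v_0,\dots,v_k,u)+|\xx|\le n .
\]
For fixed $u$ and $\xx$ with $|\xx|\le n$, these elements span a subcomplex on which $\partial$ is the alternating sum of the omissions of the $v_i$. Appending $u$ to the sequence, with sign $(-1)^{k+1}$, contracts this subcomplex onto the span of $(u)\otimes p(\xx)$. Hence $H_k(\mathcal C(n))=0$ for $k>0$, and the elements $(u)\otimes p(\xx)$ with $|\xx|\le n$ give a basis of $H_0(\mathcal C(n))$.

The associated graded complex of $D(\hat A)$ is the bar complex of $\gr FG$ with coefficients in $A$. By the assertions $(\mathrm Y_k)$, the left $\gr FG$-module $A$ is free. Since the filtration of $D^{[n]}(\hat A)$ is finite, we get $H_k(D^{[n]}(\hat A))=0$ for $k>0$. Also $H_0(D^{[n]}(\hat A))=A^{[n]}/IA^{[n]}$.

Define
\[
\varphi_n:\mathcal C(n-1)\to D^{[n]}(\hat A),\qquad\varphi_n(\sigma\otimes a)=f(\sigma)\otimes P_{*v_k}a .
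\]
This is a chain map because $P_{g_{vu}}P_{*u}=P_{*v}P_{vu}$. It sends $(u)\otimes p(\xx)$ to $P_{*u}p(\xx)$. For $n\ge1$ it is therefore an isomorphism on $H_0$, by the last assertion of Lemma \ref{lem:key}. So $\Cone\varphi_n$ is exact for $n\ge1$. The homology of $\Cone\varphi_0$ is $F$, in degree $0$.

Right multiplication by an element of $A_i$ is a chain map $\Cone\varphi_n\to\Cone\varphi_{n+i}$. In this way $\bigoplus_n\Cone\varphi_n$ becomes a resolution of $F$ by graded right $A$-modules. The vector space decompositions
\[
\mathcal C(n-1)=\bigoplus_{i=0}^nC^{\le n-1-i}\otimes A_i,\qquad
D^{[n]}(\hat A)=\bigoplus_{i=0}^nD^{[n-i]}(F)\otimes A_i
\]
show that these modules are free, with space of generators $\bigoplus_n\Cone f_n$. Every $P_\gamma$ has constant term $1$. So applying $\otimes_AF$ gives $\bigoplus_n\Cone f_n$ with its own differential, and the theorem follows.
\end{proof}

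Recall that $A$ is \emph{Koszul} if $\Tor^A_k(F,F)_n=0$ for $k\ne n$.

\begin{corollary}
Suppose that $I=I^2$. Then
\[
\Tor^A_k(F,F)_n\cong\tilde H_{k-1}(C^{\le n-1})\qquad(n\ge1),
\]
and $A$ is Koszul if and only if $\Gamma$ is diagonal over $F$ and $\tilde H_*(C)=0$. If some vertex can be reached from every vertex, then $A$ is Koszul if and only if $\Gamma$ is diagonal over $F$.
\end{corollary}

\begin{proof}
When $I=I^2$, the complex $D^{[n]}(F)$ is the bar complex of the trivial group. So the formula follows from Theorem \ref{thm:tor}. Thus $A$ is Koszul if and only if
\begin{equation}\label{eq:kos}
\tilde H_k(C^{\le n})=0\qquad\text{whenever } k<n .
\end{equation}
Suppose \eqref{eq:kos} holds. Then $\tilde H_*(C)=0$, since $C$ is the union of the $C^{\le n}$. For $0\le k<n$, the exact sequence
\[
\tilde H_k(C^{\le n})\to MH_{k,n}\to\tilde H_{k-1}(C^{\le n-1})
\]
gives $MH_{k,n}=0$.

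Conversely, let $\Gamma$ be diagonal with $\tilde H_*(C)=0$, and let $k<n$. For every $m\ge n$ we have $MH_{k+1,m+1}=0$, so $\tilde H_k(C^{\le m})\to\tilde H_k(C^{\le m+1})$ is injective. Hence $\tilde H_k(C^{\le n})$ embeds in $\tilde H_k(C)=0$, which is \eqref{eq:kos}.

Finally, if $w$ can be reached from every vertex, then $G$ is trivial, and appending $w$ to each sequence shows that $\tilde H_*(C)=0$.
\end{proof}

\end{document}
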